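\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
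\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ffrm}{{\mathfrak m}}
\newcommand{\hG}{{\widehat{G}}}
\newcommand{\hH}{{\widehat{H}}}
\newcommand{\hM}{{\widehat{M}}}
\newcommand{\hT}{{\widehat{T}}}
\newcommand{\hg}{{\widehat{\mathfrak g}}}
\newcommand{\htt}{{\widehat{\mathfrak t}}}
\newcommand{\Qbar}{{\overline{\bbQ}}}
\newcommand{\Ql}{{\overline{\bbQ}_l}}
\newcommand{\Fl}{{\overline{\bbF}_l}}
\newcommand{\rbar}{{\overline{\rho}}}
\newcommand{\sbar}{{\overline{\sigma}}}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\cusp}{{\mathrm{cusp}}}
\newcommand{\univ}{{\mathrm{univ}}}

\title{$\hG$-local systems with dense monodromy become automorphic on an \'etale cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $G$ be a split semisimple group over a finite field. B\"ockle, Harris, Khare and Thorne proved that a $\hG$-local system with Zariski dense monodromy on a smooth projective curve becomes automorphic on some finite Galois cover.

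We give a short proof, valid for all $G$ and in all characteristics, and show that the cover can be taken \'etale. Geometric Eisenstein series are replaced by a congruence for a period over an anisotropic torus. The proof needs no auxiliary curve, no case of de Jong's conjecture, no deformation theory of pseudocharacters and no patching.
\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a finite field $\bbF_q$ of characteristic $p$, a smooth, projective, geometrically connected curve $X$ over it with function field $K$, and a prime $l \neq p$. Let $G$ be a split semisimple $\bbF_q$-group, with dual group $\hG$. V.~Lafforgue \cite{Laf18} has attached a homomorphism $\pi_1(X) \to \hG(\Ql)$ to each everywhere unramified cuspidal automorphic representation of $G(\bbA_K)$. This paper concerns the following result in the opposite direction.

\begin{theorem}\label{thm_intro}
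Suppose that $\sigma : \pi_1(X) \to \hG(\Ql)$ is continuous, with Zariski dense image. Then there are a finite Galois extension $K'/K$ and a cuspidal automorphic representation $\Pi$ of $G(\bbA_{K'})$ such that, at every place $v$ of $K'$, the representation $\Pi_v$ has a non-zero $G(\cO_{K'_v})$-fixed vector and corresponds to $\sigma|_{W_{K'_v}}$ under the unramified local Langlands correspondence. Moreover, $K'/K$ can be chosen everywhere unramified.
\end{theorem}

Without its last sentence, this is the main theorem of B\"ockle, Harris, Khare and Thorne \cite{BHKT}. Our purpose is to prove it more simply. We use none of the results of \cite{BHKT}.

For $G = \PGL_n$ one can take $K' = K$, by L.~Lafforgue \cite{Laf02}. For other groups there is now a route to $K' = K$ through the $l$-adic geometric Langlands equivalence. Gaitsgory and Raskin \cite{GR25} establish it over a union of components of the stack of local systems, and the preprint \cite{Ope26} asserts that no component is missing; see \cite{GLR26} for the consequences for cusp forms. That route depends on the whole proof of the geometric Langlands conjecture in characteristic $0$. It also places conditions on $p$, which Theorem \ref{thm_intro} does not.

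The proof in \cite{BHKT} begins with certain representations of finite image, the Coxeter parameters. It shows that these are automorphic, and then propagates automorphy along congruences. We keep this outline. Our argument has three parts.

\begin{enumerate}
\item \emph{Automorphy of Coxeter parameters.} In \cite{BHKT} this rests on the functional equation for geometric Eisenstein series \cite{BG02} and on two appendices by Gaitsgory. We count fixed points instead. Let $S \subset G$ be a maximal torus of Coxeter type, and suppose that $S(\bbF_q)$ has a regular element of prime order $l_0$. Summation against a character of $S(K) \backslash S(\bbA_K)$ is then a Hecke eigenfunctional modulo $l_0$. It is non-zero, since it takes the value $1$ on the characteristic function of the trivial bundle. If $l_0$ does not divide a certain class number, its eigenvalues have essentially one lift to characteristic $0$, and that lift is a Coxeter parameter. Kummer theory provides such an $l_0$ after an extension of constants.

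\item \emph{Automorphy lifting.} The lemma that produces Taylor--Wiles places also shows that deformation rings are generated by traces of Frobenius elements. Ordinary Hecke operators therefore suffice, and we need neither integral excursion operators nor invariant theory over a discrete valuation ring. We use a single set of auxiliary places, together with Brochard's freeness criterion \cite{Bro17}.

\item \emph{Passage to a Galois cover.} A companion $\sigma_{l_1}$ of $\sigma$ has residual image $\hG(\bbF_{l_1})$, so it is congruent to a Coxeter parameter on a suitable \'etale cover of $X$. By (i) and (ii), $\sigma$ is automorphic there. This cover is not Galois, but it becomes so after an extension of constants and a cyclic extension of large prime degree. We prove base change for these two kinds of extension directly. This replaces the auxiliary curve and auxiliary local system of \cite{BHKT}, whose construction uses two theorems of Moret-Bailly and Gaitsgory's proof of de Jong's conjecture \cite{Gai07}.
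\end{enumerate}

The deep results that we quote are those on Galois representations attached to cusp forms (Theorem \ref{thm_lafforgue}) and on companions (\S\ref{sec_compatible}). Both are also inputs to \cite{BHKT}. In \S\ref{sec_constants} we use the geometric Satake equivalence and Deligne's theory of weights, on which those inputs already depend.

The paper is arranged as follows. After fixing notation in \S\ref{sec_notation}, we collect what we need about companions in \S\ref{sec_compatible} and about automorphic forms in \S\ref{sec_forms}. The lifting theorem is proved in \S\ref{sec_lifting}, the automorphy of Coxeter parameters in \S\ref{sec_coxeter}, and the two cases of base change in \S\ref{sec_bc}. These are combined in \S\ref{sec_potential}.

\subsection{Attributions}

Coxeter parameters were brought to this problem in \cite{BHKT}, where the idea is credited to Gross and Reeder. The framework of \S\ref{sec_lifting} is also adapted from \cite{BHKT}: the conditions on the residual image, the choice of auxiliary places, the bound on stabilizers, and the removal of Eisenstein series by a Hecke operator. So is the use made of Larsen's theorem in \S\ref{sec_compatible}.

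The restriction of Hecke operators to the fixed points of an automorphism of order $l$ is the Brauer homomorphism of Treumann and Venkatesh \cite{TV16}. Feng \cite{Fen24} applied it to base change over function fields, and it was combined with automorphy lifting in \cite{BFHKT}. Our Proposition \ref{prop_cyclic} is a variant of the unramified case of the main result of \cite{BFHKT}, proved here from scratch. The averaging functor of \S\ref{sec_constants}, and the use of purity to detect its vanishing on functions, are modelled on the work of Frenkel, Gaitsgory and Vilonen \cite{FGV02} for $\GL_n$. That patching can be avoided is Brochard's observation.

\section{Notation and preliminaries}\label{sec_notation}

Throughout, $K$ denotes a global field of characteristic $p$, $\bbF_q$ its field of constants, and $X$ its curve. We put $K_n = K \cdot \bbF_{q^n}$. The absolute Galois group of $K$ is $\Gamma_K$, and $\Gamma_{K,Q}$ is its largest quotient unramified outside a finite set of places $Q$. The kernel of $\deg : \Gamma_K \to \widehat{\bbZ}$ is $\overline{\Gamma}_K$. At a place $v$ we have the ring of integers $\cO_v \subset K_v$, a uniformizer $\varpi_v$, the residue field $k(v)$ of order $q_v$, and a geometric Frobenius element $\Frob_v = \Art(\varpi_v)$. We set $\widehat{\cO}_K = \prod_v \cO_v$. Galois representations are continuous, and `unramified' with no qualification means everywhere unramified.

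All coefficient primes are different from $p$. We regard $\Qbar$ as a subfield of $\bbC$ and fix an isomorphism $\bbC \cong \Ql$ for each such prime $l$; this fixes $q^{1/2} \in \Ql$. We write $\cO$ for the ring of integers of a finite extension of $\bbQ_l$ containing $q^{1/2}$, with uniformizer $\varpi$ and residue field $k$.

Let $T \subset B = TN$ be a split maximal torus and a Borel subgroup of $G$. Let $W$ be the Weyl group and $r$ the rank. The dual group $\hG$ is split over $\bbZ$, with maximal torus $\hT$, centre $Z$ and Lie algebra $\hg$, and $X^\ast(\hT) = X_\ast(T)$. A superscript `ad' denotes projection to $\hG^\ad = \hG/Z$. We call a prime \emph{large} if it exceeds a bound depending only on the root system of $G$.

The letter $V$ denotes a representation of $\hG_\bbQ$, and $\chi_V \in \bbZ[\hG]$ its character. If $\rho$ and $\rho'$ are Galois representations, each valued in $\hG(\Ql)$ or $\hG(\Fl)$, we write $\rho \equiv \rho'$ when $\chi_V \circ \rho$ and $\chi_V \circ \rho'$ have the same reduction to $\Fl$ for every $V$. The following standard facts will be used without comment (see \cite{Ste68} and, for the last, \cite[Lemma 2.4]{Lar95}).
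\begin{itemize}
\item The $\chi_V$ span $A[\hT]^W$ for any ring $A$. In particular, they separate semisimple conjugacy classes over any algebraically closed field.
\item If $\hG$ is simply connected, a regular element of $\hT$ has trivial stabilizer in $W$.
\item If $\hG$ is simply connected and $l$ is large, then $\hG(\bbF_l)$ is perfect and is generated by the root elements $x_{\pm\alpha}(1)$ with $\alpha$ simple, and $\hG(\bbZ_l)$ is topologically perfect. The $\hG(\bbF_l)$-module $\hg_{\Fl}$ is self-dual and semisimple, and it is irreducible if $\hG$ is simple.
\item A compact subgroup of $\hG(\Ql)$ is conjugate to a subgroup of $\hG(\cO)$ for some $\cO$.
\end{itemize}
Finally, suppose that $s$ is a permutation of a set $Y$ with $s^l = 1$. For any finitely supported $s$-invariant function $f : Y \to k$ we have
\begin{equation}\label{eqn_fixed}
\sum_{y \in Y} f(y) = \sum_{y \in Y^s} f(y).
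\end{equation}

\section{Compatible systems of Galois representations}\label{sec_compatible}

Two unramified representations, valued in $\hG(\Ql)$ and $\hG(\Qbar_{l'})$, are called \emph{companions} if for all $V$ and $v$ the values of $\chi_V$ at $\Frob_v$ are the same algebraic number. This relation survives restriction to an open subgroup of $\Gamma_K$.

\begin{proposition}\label{prop_companions}
Suppose that $\hG$ is simply connected, and let $\sigma : \Gamma_{K,\emptyset} \to \hG(\Ql)$ have Zariski dense image. For any $b \geq 1$ there are infinitely many primes $l' \equiv 1 \bmod b$ for which $\sigma$ has a companion $\sigma_{l'}$ with image $\hG(\bbZ_{l'})$.
\end{proposition}
\begin{proof}
Fix a faithful $V$. The constituents of $V \circ \sigma$ have trivial determinant. By \cite[Th\'eor\`eme VII.6]{Laf02}, $V \circ \sigma$ is therefore pure of weight $0$, and its Frobenius polynomials have coefficients in a number field $E$. The pro-semisimple completion of $\pi_1(X)$, with its Frobenius classes, is independent of the coefficient place \cite[Theorem 1.4.1]{Dri18}; see also \cite{Chi04}. So $\sigma$ has a Zariski dense companion $\sigma_\lambda$ at every place $\lambda \nmid p$ of $\Qbar$. By \cite{Chi03} and \cite[Theorem 1.4]{Chi04}, we can enlarge $E$ so that every $V \circ \sigma_\lambda$ is defined over $E_\lambda$ and has split monodromy group there. An automorphism of $\hG$ is the product of an inner automorphism and one defined over $\bbZ$, so we can conjugate $\sigma_\lambda$ into $\hG(E_\lambda)$. We may assume that $\zeta_b \in E$.

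Larsen's theorem \cite[Theorem 3.17]{Lar95} concerns a $\bbQ$-rational semisimple compatible system, with connected monodromy groups $\mathbf{G}_{l'}$. It says that, for $l'$ in a set of density one, the inverse image in $\mathbf{G}_{l'}^{\mathrm{sc}}(\bbQ_{l'})$ of the image of Galois in the semisimple quotient of $\mathbf{G}_{l'}$ is hyperspecial. We apply it to the sums $\bigoplus_{\lambda | l'} V \circ \sigma_\lambda$ over places of $E$, viewed as representations over $\bbQ_{l'}$. Take a large $l'$ in Larsen's set that splits in $E$, and let $\lambda | l'$. Then $\sigma_\lambda$ exhibits $\hG$ as a direct factor of $\mathbf{G}_{l'}^{\mathrm{sc}}$, so $Z(\bbQ_{l'}) \cdot \sigma_\lambda(\Gamma_K)$ contains a hyperspecial subgroup. After conjugation by $\hG^\ad(\bbQ_{l'})$, this subgroup is $\hG(\bbZ_{l'})$. Taking commutators shows that $\sigma_\lambda(\Gamma_K)$ contains $\hG(\bbZ_{l'})$. Equality holds because $\hG(\bbZ_{l'})$ is a maximal compact subgroup.
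\end{proof}

\section{Automorphic forms}\label{sec_forms}

In this section we recall the Galois representations attached to cusp forms. We then use them to separate cusp forms from Eisenstein series, and record how automorphy behaves under twists and isogenies.

\subsection{Cusp forms and Galois representations}

Let $U = \prod_v U_v$ be an open subgroup of $U_K = G(\widehat{\cO}_K)$, and put $X_U = G(K) \backslash G(\bbA_K) / U$. We write $C_c(U, A)$ for the finitely supported functions $X_U \to A$. For $A \subset \Ql$, the cusp forms $C_\cusp(U, A)$ form a submodule of finite rank \cite{Har74}, cut out by linear conditions with rational coefficients.

An element $\tau$ of the spherical Hecke algebra at $v$ acts by $(\tau f)(g) = \sum_y \tau(y) f(gy)$, the sum being over $y \in G(K_v)/G(\cO_v)$. Let $\delta$ be the modulus character of $B(K_v)$. By the Satake isomorphism \cite{Gro98}, this algebra is spanned over $\cO$ by the elements $T_{V,v}$ characterized by
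\begin{equation}\label{eqn_satake}
\delta^{1/2}(\mu(\varpi_v)) \sum_{n \in N(K_v)/N(\cO_v)} T_{V,v}(\mu(\varpi_v) n) = \dim V_\mu \qquad (\mu \in X_\ast(T)).
\end{equation}
A character $\chi$ of $T(K_v)$ corresponds to a homomorphism $\chi^\vee : W_{K_v} \to \hT$, by the rule $\mu \circ \chi^\vee \circ \Art = \chi \circ \mu$. Its normalized induction is denoted $i_B^G \chi$.

\begin{definition}
A representation $\rho : \Gamma_{K,\emptyset} \to \hG(\Ql)$ is automorphic if there is a non-zero $f \in C_\cusp(U_K, \Ql)$ with $T_{V,v} f = \chi_V(\rho(\Frob_v)) f$ for all $V$ and all $v$.
\end{definition}

The space of cusp forms is a semisimple $G(\bbA_K)$-module, so it is equivalent to ask for a cuspidal representation matching $\rho$ at every place, as in Theorem \ref{thm_intro}. A companion of an automorphic representation is automorphic. If $G$ is a product and each component of $\rho$ is automorphic, then so is $\rho$.

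\begin{theorem}[V.~Lafforgue, Genestier--Lafforgue]\label{thm_lafforgue}
Let $M$ be a standard Levi subgroup of $G$, and let $\pi$ be a cuspidal representation of $M(\bbA_K)$ whose central character has finite order. There is a representation $\sigma_\pi : \Gamma_K \to \hM(\Ql)$ with the following properties.
\begin{enumerate}
\item If $\pi_v$ is spherical, then $\sigma_\pi$ is unramified at $v$, and the semisimple part of $\sigma_\pi(\Frob_v)$ is the Satake parameter of $\pi_v$.
\item If $M = G$ and $\pi_v$ is a subquotient of $i_B^G \chi$, then the semisimplification of $\sigma_\pi|_{W_{K_v}}$ is conjugate to $\chi^\vee$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is contained in \cite[Th\'eor\`eme 0.1]{Laf18}. The second is the compatibility of the local parameters of \cite{GL17} with global parameters and with parabolic induction.
\end{proof}

\subsection{Removing Eisenstein series}

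Suppose that $U_v = G(\cO_v)$ outside the finite set $Q$. Let $\Sigma$ be a non-empty set of places disjoint from $Q$, and let $\bbT_\Sigma$ be the tensor product over $\cO$ of the spherical Hecke algebras at the places of $\Sigma$. A representation $\rho : \Gamma_{K,Q} \to \hG(\Ql)$ defines a character $c_\rho$ of $\bbT_\Sigma$, with $c_\rho(T_{V,v}) = \chi_V(\rho(\Frob_v))$. We use the same notation for residual representations. We say that $\rho$ \emph{lifts} an $\cO$-algebra map $c : \bbT_\Sigma \to k$ if $c_\rho$ reduces to $c$. We call $\rho$ \emph{Eisenstein} if its image lies in a proper Levi subgroup.

\begin{lemma}\label{lem_eis}
\begin{enumerate}
\item If $\tau \in \bbT_\Sigma \otimes \Ql$ satisfies $c_\rho(\tau) = 0$ for every Eisenstein $\rho$, then $\tau C_c(U, \Ql) = \tau C_\cusp(U, \Ql)$.
\item If $c : \bbT_\Sigma \to k$ has no Eisenstein lift, there is $\tau \in \bbT_\Sigma$ with $c(\tau) \neq 0$ and $\tau C_c(U, \cO) \subset C_\cusp(U, \cO)$.
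\item Suppose in addition that no $\sigma_\pi$ lifts $c$, where $\pi$ runs over the cuspidal representations of $G(\bbA_K)$ with $\pi^U \neq 0$. Then we can arrange that $\tau C_c(U, \cO) = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We are free to enlarge $\cO$: if $\tau$ works over a larger ring, one of its coordinates in an $\cO$-basis of that ring works over $\cO$.

For a Levi subgroup $M$, the characters of $M(\bbA_K)/M(\bbA_K)^1$ are the points $z$ of the connected centre of $\hM$. Up to twist by these, there are only finitely many cuspidal pairs $(M_i, \pi_i)$ with $M_i \neq G$ whose parabolic induction has $U$-fixed vectors \cite{Har74}. We choose each $\pi_i$ with central character of finite order, and write $Z_i$ for the connected centre of $\hM_i$. The algebra $\bbT_\Sigma$ acts on the induction of $\pi_i \otimes z$ through the value at $z$ of the homomorphism
\[ e_i : \bbT_\Sigma \to \cO[Z_i], \qquad e_i(T_{V,v})(z) = \chi_V\big(\sigma_{\pi_i}(\Frob_v) z^{\deg v}\big). \]
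The pseudo-Eisenstein series formed from these inductions span a dense subspace of the orthogonal complement of the cusp forms in $L^2(X_U)$ \cite[II.1.12, II.2.4]{MW95}. Hecke operators are bounded, so any $\tau$ with $e_i(\tau) = 0$ for all $i$ kills this complement. When $z$ has finite order, $e_i(\tau)(z) = c_\rho(\tau)$ for the Eisenstein representation $\rho = \sigma_{\pi_i} z^{\deg}$. Such $z$ are Zariski dense, and (i) follows.

For $v \in \Sigma$, the characteristic polynomial of $\sigma_{\pi_i}(\Frob_v) z^{\deg v}$ on $V$ has coefficients in the image of $e_i$. Its roots are unit multiples of the $\nu(z)^{\deg v}$, where $\nu$ runs over the weights of $Z_i$ on $V$. Hence $\cO[Z_i]$ is integral over the image of $e_i$. If $c$ vanished on $\ker e_i$, it would extend to a point of $Z_i(\Fl)$, and the Teichm\"uller lift of that point would give an Eisenstein lift of $c$. So there are $\tau_i \in \ker e_i$ with $c(\tau_i) \neq 0$, and their product satisfies (ii).

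For (iii), choose for each of the finitely many $\pi$ an element $\tau_\pi$ on which $c$ and the reduction of $c_{\sigma_\pi}$ differ, and multiply $\tau$ by $\prod_\pi (\tau_\pi - c_{\sigma_\pi}(\tau_\pi))$.
\end{proof}

\subsection{Twists and isogenies}

Let $\Lambda = X^\ast(Z)$, the quotient of $X_\ast(T)$ by the coroot lattice. The Kottwitz homomorphism $\kappa_v : G(K_v) \to \Lambda$ kills $G(\cO_v)$ and the root subgroups, and sends $\mu(\varpi_v)$ to the class of $\mu$. If $V$ is irreducible with central character $\lambda_V$, then (\ref{eqn_satake}) shows that $T_{V,v}$ is supported on $\kappa_v^{-1}(\lambda_V)$. The homomorphism
\[ \kappa : G(\bbA_K) \to \Lambda \otimes \Pic(X), \qquad g \mapsto \sum_v \kappa_v(g_v) \otimes [v], \]
has finite target. It kills $G(K)$, which is generated by $T(K)$ and the root subgroups.

\begin{lemma}\label{lem_twist}
Let $\rho$ be automorphic, let $\vartheta$ be an automorphism of $\hG_{\Ql}$, and let $\omega : \Gamma_{K,\emptyset} \to Z(\Ql)$ be a homomorphism. Then $\vartheta \circ \rho$ and $\omega \rho$ are automorphic.
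\end{lemma}
\begin{proof}
Let $f$ be an eigenform for $\rho$. We may assume that $\vartheta$ preserves a pinning; we then transport $f$ by the corresponding pinned automorphism of $G$. By class field theory there is a character $\omega'$ of $\Lambda \otimes \Pic(X)$ with $\omega'(\lambda \otimes [v]) = \lambda(\omega(\Frob_v))$. The cusp form $(\omega' \circ \kappa) f$ is an eigenform for $\omega\rho$.
\end{proof}

\begin{lemma}\label{lem_isogeny}
Let $\eta : G \to H$ be the adjoint quotient, with dual isogeny $\widehat{\eta} : \hH \to \hG$. If $\rho : \Gamma_{K,\emptyset} \to \hH(\Ql)$ is automorphic and has Zariski dense image, then $\widehat{\eta} \circ \rho$ is automorphic.
\end{lemma}
\begin{proof}
Let $f$ be an eigenform for $\rho$, and let $\Lambda$ and $\kappa$ be those of $H$. The map $\eta$ is an isomorphism on $N$. By the Iwasawa decomposition, it identifies $G(K_v)/G(\cO_v)$ with the part of $H(K_v)/H(\cO_v)$ on which $\kappa_v$ lies in the image of $X_\ast(T)$. It follows from (\ref{eqn_satake}) that $f \circ \eta$ is a cusp form with the required eigenvalues. We must show that it is not zero.

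Suppose that $f(g) \neq 0$, that $V$ is irreducible, and that $\chi_V(\rho(\Frob_v)) \neq 0$. Then $(T_{V,v}f)(g) \neq 0$, so $f$ is non-zero at some $g'$ with $\kappa(g') = \kappa(g) + \lambda_V \otimes [v]$. Each coset of an open subgroup of $\Gamma_K$ has Zariski dense image under $\rho$. By the Chebotarev density theorem, for any given $V$ we can therefore find such a $v$ in any class of $\Pic(X) \otimes \bbZ/\#\Lambda$. Repeating the step, we reach a point $g$ with $f(g) \neq 0$ and $\kappa(g) = 0$.

Write $g = n y u$ with $n \in N(\bbA_K)$, $y \in T_H(\bbA_K)$ and $u \in H(\widehat{\cO}_K)$, where $T_H = \eta(T)$. The vanishing of $\kappa(g)$ says that the divisor of $y$ is the sum of a principal divisor and a divisor with values in the coroot lattice. Hence $g \in T_H(K) \, \eta(G(\bbA_K)) \, H(\widehat{\cO}_K)$, and $f \circ \eta \neq 0$.
\end{proof}

\section{An automorphy lifting theorem}\label{sec_lifting}

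In \S\S\ref{sec_lifting}--\ref{sec_bc} we assume that $\hG$ is simple and simply connected. In this section $l$ is a large prime.

\subsection{Good subgroups}

\begin{definition}\label{def_good}
A finite subgroup $H \subset \hG(\Fl)$ is good if the following conditions hold.
\begin{enumerate}
\item $H$ has no quotient of order $l$, the $H$-module $\hg_{\Fl}$ has no trivial Jordan--H\"older factor, and $H^1(H, \hg_{\Fl}) = 0$.
\item Every non-zero $H$-submodule of $\hg_{\Fl}$ contains a non-zero vector fixed by some regular semisimple element of $H$.
\item Every homomorphism $j : H \to \hG(\Fl)$ with $\chi_V \circ j = \chi_V|_H$ for all $V$ is conjugate to the inclusion.
\end{enumerate}
\end{definition}

In (iii), an element $y$ of order prime to $l$ is automatically conjugate to $j(y)$, since both are semisimple.

\begin{lemma}\label{lem_full_good}
The group $\hG(\bbF_l)$ is good.
\end{lemma}
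\begin{proof}
If $l$ is large compared with $n$, then $H^1(H, \bbF_l^n) = 0$ for every subgroup $H \subset \GL_n(\bbF_l)$ acting semisimply \cite[Theorem E]{Nor87}. As $l \nmid \#Z$, this gives the vanishing in (i). The rest of (i) and (ii) hold because the group is perfect and $\hg_{\Fl}$ is irreducible.

For (iii), pick $y \in \hT(\bbF_l)$ at which the roots take distinct values, all different from $1$. We may assume that $j(y) = y$. Since $y x_\alpha(1) y^{-1} = x_\alpha(1)^{\alpha(y)}$, the logarithm of the unipotent element $j(x_\alpha(1))$ lies in the $\alpha(y)$-eigenspace of $\Ad y$, which is $\hg_\alpha$. Thus $j(x_\alpha(1)) = x_\alpha(b_\alpha)$ for some $b_\alpha \in \Fl$. The element $x_\alpha(1) x_{-\alpha}(-1) x_\alpha(1)$ has order $4$, and hence so does its image under $j$. That image lies in the subgroup $\SL_2$ attached to $\alpha$, where it has trace $2 - 2 b_\alpha b_{-\alpha}$. So $b_\alpha b_{-\alpha} = 1$. Conjugating by $\hT$, we can make $b_{\pm\alpha} = 1$ for all simple $\alpha$, and then $j$ is the inclusion.
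\end{proof}

For the rest of this section we assume that $q \equiv 1 \bmod l$, and we fix $\rbar : \Gamma_{K,\emptyset} \to \hG(k)$ with good image $H$. We call $v$ a \emph{Taylor--Wiles place} if $\rbar(\Frob_v)$ is regular semisimple.

\begin{lemma}\label{lem_residual}
If $\rho : \Gamma_{K,Q} \to \hG(\Ql)$ satisfies $\rho \equiv \rbar$, then $\rho$ is not Eisenstein. After enlarging $\cO$, some conjugate of $\rho$ takes values in $\hG(\cO)$ and reduces to $\rbar$.
\end{lemma}
\begin{proof}
Conjugate $\rho$ into $\hG(\cO)$ and let $\rbar'$ be its reduction. By the Brauer--Nesbitt theorem, $\Ad \rbar'$ has no trivial Jordan--H\"older factor. A proper parabolic subgroup acting on $\hg$ does have such a factor, coming from the centre of its Levi quotient. So neither $\rho$ nor $\rbar'$ has image in a proper parabolic subgroup. The group $\rbar'(\ker \rbar)$ is unipotent and is normalized by the image of $\rbar'$, so it is trivial by the Borel--Tits theorem. Hence $\rbar' = j \circ \rbar$ with $j$ as in Definition \ref{def_good}(iii). The element conjugating $j$ to the inclusion lifts, because $\hG$ is smooth.
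\end{proof}

\begin{lemma}\label{lem_cocycle}
Let $n \geq 1$, and let $z$ be a cocycle representing a non-zero class in $H^1(\Gamma_{K,Q}, \hg_k)$. There is $\gamma \in \Gamma_{K,Q}$, acting trivially on $\mu_{l^n}$, such that $\rbar(\gamma)$ is regular semisimple and $z(\gamma) \notin (\gamma - 1)\hg_k$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the subgroup of $\ker \rbar$ fixing $\mu_{l^n}$. The group $C = \Gal(K(\mu_{l^n})/K)$ is an $l$-group, so Definition \ref{def_good}(i) gives $\Gamma_{K,Q}/\Gamma' = H \times C$ and $H^1(H \times C, \hg_k) = 0$. Therefore $z(\Gamma')$ spans a non-zero $H$-submodule of $\hg_{\Fl}$. It contains a non-zero vector fixed by a regular semisimple $x \in H$, so it is not contained in $(x-1)\hg_{\Fl}$. Choose $\gamma' \in \Gamma'$ with $z(\gamma') \notin (x-1)\hg_k$, and choose $\gamma_0$ above $(x,1) \in H \times C$. Since $z(\gamma'\gamma_0) = z(\gamma') + z(\gamma_0)$, one of $\gamma_0$ and $\gamma'\gamma_0$ will do.
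\end{proof}

Since $\hg_k^H = 0$, the deformations of $\rbar$ as a representation of $\Gamma_{K,Q}$ are classified by a complete Noetherian local $\cO$-algebra $R_Q$ \cite{Maz89, Til96}. The tangent space of $R_Q/\varpi$ is $H^1(\Gamma_{K,Q}, \hg_k)$. Let $\rho^\univ$ be the universal deformation.

\begin{lemma}\label{lem_traces}
The elements $\chi_V(\rho^\univ(\Frob_v))$, $v \notin Q$, generate $R_Q$ as a topological $\cO$-algebra.
\end{lemma}
\begin{proof}
If not, there is a non-trivial deformation $\rho_\epsilon = (1 + \epsilon z)\rbar$ over $k[\epsilon]$ on which all these elements take values in $k$. By the Chebotarev density theorem, $\chi_V(\rho_\epsilon(\gamma)) \in k$ for all $\gamma$. Take $\gamma$ as in Lemma \ref{lem_cocycle}. Over $\Fl[\epsilon]$, the element $\rho_\epsilon(\gamma)$ is conjugate to $(1 + \epsilon Y)x$, with $x \in \hT$ regular and $Y$ a non-zero element of the Lie algebra $\htt$. The stabilizer of $x$ in $W$ is trivial, so $\hT \to \hT/W$ is \'etale at $x$. Some $\chi_V$ therefore has non-zero derivative along $Y$, a contradiction.
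\end{proof}

\begin{lemma}\label{lem_spherical}
Let $\pi$ be a cuspidal representation with $\sigma_\pi \equiv \rbar$, and let $v$ be a Taylor--Wiles place. If $\pi_v$ is a subquotient of $i_B^G\chi$ with $\chi$ unramified, then $\pi_v \cong i_B^G \chi$. In particular, $\pi_v$ is spherical.
\end{lemma}
\begin{proof}
By Theorem \ref{thm_lafforgue}(ii), $y = \chi^\vee(\Frob_v)$ is integral and reduces to a conjugate of $\rbar(\Frob_v)$. So $y$ has trivial stabilizer in $W$. Also $\alpha(y) \neq q_v^{\pm 1}$ for all roots $\alpha$, because $q_v \equiv 1 \bmod l$. These two conditions imply that $i_B^G\chi$ is irreducible \cite[\S 3]{Cas80}.
\end{proof}

\subsection{The Taylor--Wiles argument}

We will use Brochard's criterion \cite[Theorem 1.1]{Bro17}, which reads as follows. Let $A \to A'$ be a local homomorphism of Noetherian local rings, and suppose that the embedding dimension of $A'$ is at most that of $A$. Then a finite $A'$-module which is flat over $A$ is free over $A'$.

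\begin{theorem}\label{thm_lifting}
Let $l$ be large, let $q \equiv 1 \bmod l$, and let $\rbar : \Gamma_{K,\emptyset} \to \hG(k)$ have good image. Suppose that $\rho_0, \rho : \Gamma_{K,\emptyset} \to \hG(\Ql)$ satisfy $\rho_0 \equiv \rbar \equiv \rho$. If $\rho_0$ is automorphic, then so is $\rho$.
\end{theorem}
\begin{proof}
\emph{Step 1: the auxiliary places.} In a fixed faithful representation of $G$, the eigenvalues of an element of $G(K)$ of finite order have bounded degree over $\bbF_q$. We can therefore choose $n$ so that every element of $G(K)$ of $l$-power order is killed by $l^{n-1}$. By Lemma \ref{lem_cocycle} and the Chebotarev density theorem, there is a finite non-empty set $Q$ of Taylor--Wiles places, all with $q_v \equiv 1 \bmod l^n$, such that
\[ H^1(\Gamma_{K,\emptyset}, \hg_k) \to \bigoplus_{v \in Q} H^1(K_v, \hg_k) \]
is injective. Since $\hg_k^\vee(1) \cong \hg_k$, the kernel of this map is the Selmer group dual to $H^1(\Gamma_{K,Q}, \hg_k)$. The Greenberg--Wiles formula \cite[8.7.9]{NSW08} and local duality give
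\begin{equation}\label{eqn_tangent}
\dim H^1(\Gamma_{K,Q}, \hg_k) = \sum_{v \in Q} \dim H^0(K_v, \hg_k^\vee(1)) = r \#Q.
\end{equation}

Define $U_1 \subset U_0 \subset U_K$ by imposing conditions at the places $v \in Q$ only: the reduction must lie in $B(k(v))$ for $U_0$, and in $T(k(v))^l N(k(v))$ for $U_1$. Here the exponent $l$ denotes the subgroup of $l^{\mathrm{th}}$ powers. Then $\Delta = U_0/U_1 \cong (\bbZ/l)^{r\#Q}$. The stabilizer in $\Delta$ of the class of $g$ in $X_{U_1}$ is the image of the finite group $g^{-1}G(K)g \cap U_0$. An element of $l$-power order in that group maps to an $l^{\mathrm{th}}$ power in each $T(k(v))$, by the choice of $n$. So $\Delta$ acts freely on $X_{U_1}$.

Using Lemma \ref{lem_residual}, we enlarge $\cO$ and conjugate so that $\rho$ is a lift of $\rbar$ to $\hG(\cO)$. We do the same for the finitely many $\sigma_\pi \equiv \rbar$ with $\pi^{U_1} \neq 0$. These lifts define homomorphisms $x_\rho, x_\pi : R_Q \to \cO$. We may also assume that $\rbar(\Frob_v)$ is conjugate over $k$ to an element of $\hT(k)$ for each $v \in Q$.

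\emph{Step 2: the universal deformation at $v \in Q$.} The image of inertia under $\rho^\univ$ is pro-$l$. So the image of $\Gamma_{K_v}$ is topologically generated by elements $\Phi$ and $\Theta$ with $\Phi\Theta\Phi^{-1} = \Theta^{q_v}$, where $\Theta$ is trivial modulo the maximal ideal $\ffrm_Q$ of $R_Q$. The conjugation map $\hG \times \hT \to \hG$ is smooth at regular elements, so after conjugation we have $\Phi \in \hT(R_Q)$. Write $\Theta$ in the big cell, with root coordinates $b_\alpha$, and let $J$ be the ideal they generate. Modulo $\ffrm_Q J$ the factors of $\Theta$ commute, and the relation gives $(\alpha(\Phi) - q_v) b_\alpha \in \ffrm_Q J$. Each $\alpha(\Phi) - q_v$ is a unit, so $J = 0$ by Nakayama's lemma.

Thus $\rho^\univ|_{W_{K_v}}$ is conjugate to $\xi_v^\vee$ for a character $\xi_v : T(K_v) \to R_Q^\times$. Its reduction $\overline{\xi}_v$ is unramified and has trivial stabilizer in $W$. Let $R$ be the quotient of $R_Q$ by the elements $\xi_v(y)^l - 1$, for $v \in Q$ and $y \in T(\cO_v)$. The $\xi_v$ make $R$ an $\cO[\Delta]$-algebra, and $x_\rho$ factors through $R$.

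\emph{Step 3: a free $\cO[\Delta]$-module.} Let $\Sigma$ be the complement of $Q$, and let $\ffrm \subset \bbT_\Sigma$ be the kernel of $c_{\rbar}$. By Step 1, $C_c(U_1, \cO)$ is free over $\cO[\Delta]$, so its localization at $\ffrm$ is flat. By Lemma \ref{lem_eis}(ii) and Lemma \ref{lem_residual}, this localization equals $C_\cusp(U_1, \cO)_\ffrm$. It is therefore finite and free over the local ring $\cO[\Delta]$.

For $v \in Q$ and dominant $y \in T(K_v)$, let $u_y$ be the Hecke operator $\delta^{1/2}(y)[U_{1,v} y U_{1,v}]$. We recall the following from \cite[\S 4.1]{Cas95} (see also \cite{BK98}). The $u_y$ are multiplicative in $y$. For admissible $\pi_v$, the summand of $\pi_v^{U_{1,v}}$ on which they are invertible maps isomorphically to the $T(K_v) \cap U_{1,v}$-invariants of the normalized Jacquet module, and $u_y$ goes over to the action of $y$. Note that for $y \in T(\cO_v)$, the operator $u_y$ is the action of the image of $y$ in $\Delta$.

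Let $\cM$ be the direct summand of $C_\cusp(U_1, \cO)_\ffrm$ on which each $u_y$ has all its eigenvalues congruent to $\overline{\xi}_v(y)$. It is again free over $\cO[\Delta]$. It is also non-zero. Indeed, let $\pi_0$ be a cuspidal representation matching $\rho_0$. By Lemma \ref{lem_spherical}, $\pi_{0,v}$ is a full unramified principal series $i_B^G\chi$ for each $v \in Q$. Its Jacquet module contains every $W$-conjugate of $\chi$, and one of these lifts $\overline{\xi}_v$.

\emph{Step 4: the action of $R$.} Decompose the space of cusp forms into irreducible representations $\pi$. This gives $\cM \otimes \Ql = \bigoplus \cM_\pi$, where $\sigma_\pi \equiv \rbar$ whenever $\cM_\pi \neq 0$. Let $R_Q$ act on $\cM_\pi$ through $x_\pi$. Then $\chi_V(\rho^\univ(\Frob_v))$ acts as $T_{V,v}$ for $v \notin Q$, so $R_Q$ preserves the lattice $\cM$, by Lemma \ref{lem_traces}.

Let $v \in Q$, and let $\chi$ be a character of $T(K_v)$ giving a system of eigenvalues of the $u_y$ on $\cM_\pi$. By Frobenius reciprocity, $\pi_v$ embeds in $i_B^G\chi$. By Theorem \ref{thm_lafforgue}(ii), $\chi^\vee$ and $(x_\pi \circ \xi_v)^\vee$ are conjugate in $\hG$, and hence under $W$. They have the same reduction, and its stabilizer is trivial, so $\chi = x_\pi \circ \xi_v$. The finite group $\Delta$ acts semisimply on $\cM_\pi$. It follows that for $y \in T(\cO_v)$ the element $\xi_v(y)$ acts on $\cM$ as $u_y$. In other words, $\cM$ is an $R$-module, compatibly with its $\cO[\Delta]$-module structure.

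\emph{Step 5: conclusion.} The ring $k[\Delta]$ has embedding dimension $r\#Q$. By (\ref{eqn_tangent}), that of $R/\varpi$ is no larger. Brochard's criterion shows that $\cM/\varpi$ is free over $R/\varpi$. Since $\cM$ is $\cO$-flat, Nakayama's lemma shows that $\cM$ is free over $R$. In particular it is faithful, so the kernels in $R$ of the $x_\pi$ with $\cM_\pi \neq 0$ have zero intersection. The prime ideal $\ker x_\rho$ contains one of them, and then $x_\rho = x_\pi$.

For this $\pi$, the representation $\sigma_\pi$ is conjugate to $\rho$. The characters $\chi = x_\rho \circ \xi_v$ of Step 4 are unramified, so $\pi$ is spherical at the places of $Q$ as well, by Lemma \ref{lem_spherical}. Thus $\pi$ matches $\rho$ everywhere.
\end{proof}

\section{A class of automorphic Galois representations}\label{sec_coxeter}

In this section we show that certain representations of finite image are automorphic. We describe their image in \S\ref{sec_group}, prove their automorphy under a numerical hypothesis in \S\ref{sec_period}, and show how to meet that hypothesis in \S\ref{sec_class_number}.

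\subsection{Coxeter parameters}\label{sec_group}

Let $w \in W$ be a Coxeter element, and let $h$ be its order. We need three of its classical properties (\cite[Ch.~V, \S 6; Ch.~VI, \S 1]{Bou68}, \cite{Spr74}).
\begin{itemize}
\item We have $\hT^w = Z$. In particular, $w$ fixes no non-zero vector of the reflection representation.
\item The group $\langle w \rangle$ permutes the roots freely, with $r$ orbits.
\item For each primitive $h^{\mathrm{th}}$ root of unity $\zeta$, the complexified reflection representation contains a $\zeta$-eigenvector of $w$ with trivial stabilizer in $W$.
\end{itemize}
Such an eigenvector can be taken over $\bbZ[\zeta]$ and reduced modulo a prime. So the last property also holds for $X_\ast(T) \otimes \bbF_t$ and $X_\ast(\hT) \otimes \bbF_t$, for every large prime $t \equiv 1 \bmod h$ and every $\zeta \in \bbF_t^\times$ of order $h$.

Fix such $t$ and $\zeta$. We obtain an element $a \in \hT(\bbZ[\zeta_t])$ of order $t$, with trivial stabilizer in $W$, such that $w(a) = a^\zeta$. Choose a lift $\dot{w} \in \hG(\bbZ)$ of $w$, and let
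\[ D = \langle a, \dot{w}, Z(\Qbar) \rangle \subset \hG(\bbZ[\zeta_{t \# Z}]). \]
Since $\dot{w}^h \in \hT^w = Z$, we have $D^\ad = \langle a \rangle \rtimes \langle w \rangle \cong \bbZ/t \rtimes \bbZ/h$. The commutator subgroup of $D^\ad$ is $\langle a \rangle$. If $l \nmid \#D$, reduction embeds $D$ in $\hG(\Fl)$.

\begin{lemma}\label{lem_rigid}
Work in $\hG$ or in $\hG^\ad$, over an algebraically closed field in which $\#D$ is invertible. Let $x$ lift a generator of $\langle w \rangle$, and suppose that $x' a x'^{-1} = x a x^{-1}$. Then $x'$ is conjugate to $x$ by an element of the maximal torus.
\end{lemma}
\begin{proof}
Since $t \nmid \#Z$, the element $a$ has trivial stabilizer in $W$ in either group. Its centralizer is therefore the maximal torus, which thus contains $x'x^{-1}$. The endomorphism $y \mapsto y x y^{-1} x^{-1}$ of this torus has finite kernel, so it is surjective.
\end{proof}

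\begin{lemma}\label{lem_D_good}
If $l$ is large and $l \nmid \#D$, then $D \subset \hG(\Fl)$ is good.
\end{lemma}
\begin{proof}
Condition (i) of Definition \ref{def_good} holds because $l \nmid \#D$ and $\hg^D = \htt^w = 0$. The element $\dot{w}$ permutes the root spaces freely in $r$ orbits and fixes nothing in $\htt$. Its fixed space in $\hg$ has dimension $r$, so it is regular semisimple, as is $a$. Suppose that a non-zero submodule has no vector fixed by $a$. It then contains an eigenvector $Y$ of $a$ with eigenvalue different from $1$. The vectors $\dot{w}^i Y$, $0 \leq i < h$, have distinct eigenvalues, so their sum is a non-zero vector fixed by $\dot{w}$. This proves (ii). In (iii), $j$ fixes central elements, and we may assume that $j(a) = a$. Lemma \ref{lem_rigid} then allows us to assume that $j(\dot{w}) = \dot{w}$ as well.
\end{proof}

\begin{definition}
A Coxeter parameter is a surjective homomorphism $\phi : \Gamma_{K,\emptyset} \to D$ whose composite with $D \to \langle w \rangle$ cuts out the constant field extension $K_h$.
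\end{definition}

We can view $\phi$ as an $l$-adic representation for every $l$, and these representations are companions of one another.

\subsection{A toric period}\label{sec_period}

\begin{theorem}\label{thm_coxeter}
Let $\phi$ be a Coxeter parameter, and let $F/K$ be the extension cut out by $\phi^\ad$. Suppose that there is a large prime $l \nmid \#D$ such that $q$ has order $h$ modulo $l$, and such that $l$ does not divide the class number of $F$. Then $\phi$ is automorphic.
\end{theorem}
\begin{proof}
We work with $l$-adic coefficients, and assume that $\cO$ contains $\zeta_t$.

\emph{Step 1: a torus and a character.} The group $\Gamma_K$ acts on $X^\ast(\hT)$ through $\phi$, and this action factors through $\Gal(\bbF_{q^h}/\bbF_q)$. By Lang's theorem there is a maximal torus $S \subset G$ over $\bbF_q$, with an identification $X_\ast(S) = X^\ast(\hT)$ induced by conjugation in $G$, that has this Galois action. It is anisotropic over $K$, so the group
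\[ [S] = S(K) \backslash S(\bbA_K) / S(\widehat{\cO}_K) \]
is finite. Frobenius acts on the $l$-torsion $X_\ast(S) \otimes \mu_l$ as $q$ times a generator of $\langle w \rangle$. As $q$ has order $h$ modulo $l$, the third property of Coxeter elements provides $s \in S(\bbF_q)$ of order $l$ with $\alpha(s) \neq 1$ for every root $\alpha$.

Let $\psi : \Gamma_{K_h} \to \langle a \rangle$ be the restriction of $\phi^\ad$, and regard $\langle a \rangle$ as a subgroup of $\hT$. The formula $\mu \otimes y \mapsto \mu(\psi(\Art y))$ defines a character $\theta'$ of $S(\bbA_{K_h}) = X_\ast(S) \otimes \bbA_{K_h}^\times$. It is killed by $t$, and is trivial on rational points and on integral points. It is invariant under $\Gal(K_h/K)$, because $\psi$ is $\Gamma_K$-equivariant. Since $t \nmid h$, there is a unique character $\theta$ of $[S]$ with $\theta^t = 1$ and $\theta^h = \theta'|_{S(\bbA_K)}$.

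Let $\Sigma$ be the set of places of $K$ that split completely in $K_h$. If $v \in \Sigma$ and $u$ is a place of $K_h$ above $v$, each element of $S(K_v)$ is the norm of its component at $u$. The invariance of $\theta'$ therefore gives
\begin{equation}\label{eqn_theta}
\theta(\mu(\varpi_v)) = \mu(\psi(\Frob_u)) \qquad (\mu \in X_\ast(S)),
\end{equation}
where $u$ is used to split $S$ over $K_v$.

\emph{Step 2: the period is non-zero.} Define $\cP : C_c(U_K, \cO) \to k$ by
\[ \cP(f) = \sum_{x \in [S]} \theta(x)^{-1} f(x) \bmod \varpi. \]
We claim that only the identity of $[S]$ maps to the identity double coset in $X_{U_K}$. Suppose that $x \in S(\bbA_K)$ equals $\gamma y$, with $\gamma \in G(K)$ and $y \in U_K$. Then $S\gamma = Sy^{-1}$ is a point of the affine variety $S \backslash G$ with coordinates in $K \cap \widehat{\cO}_K = \bbF_q$. By Lang's theorem it equals $Sg$ for some $g \in G(\bbF_q)$. So $x = (\gamma g^{-1})(gy)$ lies in $S(K) S(\widehat{\cO}_K)$, as claimed. It follows that $\cP$ takes the value $1$ on the characteristic function of the identity double coset.

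\emph{Step 3: the period is an eigenfunctional.} Let $v \in \Sigma$. The torus $S$ is split over $\cO_v$, so we may use it in place of $T$ in (\ref{eqn_satake}), with $N$ the unipotent radical of a Borel subgroup containing it. The Iwasawa decomposition reads
\[ G(K_v)/G(\cO_v) = \coprod_{\mu \in X_\ast(S)} \mu(\varpi_v) N(K_v)/N(\cO_v). \]
Left multiplication by $s$ fixes the coset of $\mu(\varpi_v) n$ exactly when $n^{-1} s n s^{-1} \in N(\cO_v)$. Each $\alpha(s) - 1$ is a unit, so induction on the height of roots shows that this happens only for $n \in N(\cO_v)$. The fixed points of $s$ are thus the cosets of the $\mu(\varpi_v)$.

Let $\tau$ be a spherical Hecke operator at $v$, let $f \in C_c(U_K, \cO)$, and let $x \in S(\bbA_K)$. The function $y \mapsto \tau(y) f(xy)$ on $G(K_v)/G(\cO_v)$ is invariant under $s$. Indeed, $s$ commutes with $x$, lies in $G(K)$, and is integral at every place. By (\ref{eqn_fixed}),
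\[ (\tau f)(x) \equiv \sum_\mu \tau(\mu(\varpi_v)) f(x \mu(\varpi_v)) \bmod \varpi. \]
Summing over $x$, we find that $\cP(\tau f) = c(\tau) \cP(f)$, where
\[ c(\tau) = \sum_\mu \tau(\mu(\varpi_v)) \, \theta(\mu(\varpi_v)) \bmod \varpi. \]
Since $\cP \neq 0$, this defines an $\cO$-algebra map $c : \bbT_\Sigma \to k$, and no $\tau$ with $c(\tau) \neq 0$ can kill $C_c(U_K, \cO)$. By Lemma \ref{lem_eis}(iii), $c$ has a lift $\rho : \Gamma_{K,\emptyset} \to \hG(\Ql)$ which is either Eisenstein or automorphic.

Suppose that $Z$ acts trivially on $V$. For each weight $\mu$ of $V$, the number $\delta^{1/2}(\mu(\varpi_v))$ is then an integral power of $q_v$, and $q_v \equiv 1 \bmod l$. Applying (\ref{eqn_fixed}) to the sum in (\ref{eqn_satake}) gives $T_{V,v}(\mu(\varpi_v)) \equiv \dim V_\mu$ for all $\mu$. By (\ref{eqn_theta}), $c(T_{V,v})$ is the reduction of $\chi_V(\phi(\Frob_v))$. The Chebotarev density theorem now gives
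\begin{equation}\label{eqn_congruence}
\rho^\ad|_{\Gamma_{K_h}} \equiv \phi^\ad|_{\Gamma_{K_h}}.
\end{equation}

\emph{Step 4: identification of the lift.} By (\ref{eqn_congruence}), the elements of $\Ad \rho(\Gamma_F)$ have unipotent reduction, so $\rho^\ad(\Gamma_F)$ is a pro-$l$ group. By class field theory and our hypothesis on the class number, the maximal pro-$l$ quotient of $\Gamma_{F,\emptyset}$ has abelianization $\bbZ_l$, coming from the constants. A pro-$l$ group with procyclic abelianization is procyclic. Hence $\rho^\ad$ is trivial on $\overline{\Gamma}_F$.

The group $\phi^\ad(\overline{\Gamma}_K)$ lies in $\langle a \rangle$ and contains the commutator subgroup of $D^\ad$. So $\overline{\Gamma}_K/\overline{\Gamma}_F$ is cyclic of order $t$, generated by an element $\gamma_0$ with $\phi^\ad(\gamma_0) = a$. Both $a$ and $\rho^\ad(\gamma_0)$ are conjugate into the $t$-torsion of the maximal torus of $\hG^\ad$, on which reduction is injective. By (\ref{eqn_congruence}) they are conjugate to each other. We may thus assume that $\rho^\ad = \phi^\ad$ on $\overline{\Gamma}_K$.

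Now take $\gamma_1 \in \Gamma_K$ of degree $1$. The elements $\rho^\ad(\gamma_1)$ and $\phi^\ad(\gamma_1)$ act in the same way on $a$. By Lemma \ref{lem_rigid}, we can make them equal by a further conjugation that fixes $a$. Then $\rho^\ad = \phi^\ad$. As $\hg^D = 0$, the representation $\rho$ is not Eisenstein, so it is automorphic. It differs from $\phi$ by a central twist, and Lemma \ref{lem_twist} completes the proof.
\end{proof}

\subsection{Class numbers in constant field extensions}\label{sec_class_number}

\begin{lemma}\label{lem_class_number}
Let $F$ be a global field with field of constants $\bbF_q$, and let $h \geq 1$. There are infinitely many primes $l$ with the following property: for some $m \geq 1$, the order of $q^m$ modulo $l$ is $h$, and $l$ does not divide the class number of $F_{mh}$.
\end{lemma}
\begin{proof}
Put $\beta = q^{1/2}$, and write the eigenvalues of Frobenius on the Jacobian of $F$ as $\beta u_1, \dots, \beta u_{2g}$. The class number of $F_{mh}$ is $\prod_i (1 - (\beta u_i)^{mh})$. We will find $m$, and a prime of odd residue characteristic $l$, modulo which $\beta^m$ has order $2h$ and every $u_i^m$ is $1$. Then $q^m$ has order $h$, and the class number is congruent to $2^{2g}$.

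Let $E$ be a number field containing $\beta$ and the $u_i$. Let $\nu : E^\times \to \bbZ$ be the $p$-adic valuation of the norm to $\bbQ$. Then $\nu(\beta) > 0$, while $\nu(u_i) = 0$ by the Riemann hypothesis for curves. Let $e$ be the number of roots of unity in $E$, and put $n = 2he\nu(\beta)$ and $E' = E(\mu_n)$. The kernel of $E^\times/E^{\times n} \to E'^\times/E'^{\times n}$ is $H^1(\Gal(E'/E), \mu_n)$. It is killed by $b - 1$ for each $b$ in the abelian group $\Gal(E'/E) \subset (\bbZ/n)^\times$, hence by $\#\mu_n(E)$, hence by $e$.

Let $A$ be the group generated by the $u_i$. If $\beta^j \in A \cdot E'^{\times n}$, then $\beta^{je} \in A \cdot E^{\times n}$, and applying $\nu$ shows that $2h$ divides $j$. By Kummer theory, there is an element of $\Gal(E'(\beta^{1/n}, A^{1/n})/E')$ that fixes $A^{1/n}$ and multiplies $\beta^{1/n}$ by a primitive $2h^{\mathrm{th}}$ root of unity. It is the arithmetic Frobenius at infinitely many primes $\lambda$ of $E'$. For any such $\lambda \nmid np$, we can take $m = (\mathrm{N}\lambda - 1)/n$.
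\end{proof}

\section{Two cases of base change}\label{sec_bc}

In this section we show that automorphy ascends along sufficiently divisible extensions of constants, and along certain cyclic extensions of prime degree.

\subsection{Extensions of constants}\label{sec_constants}

\begin{proposition}\label{prop_constants}
Let $\rho : \Gamma_{K,\emptyset} \to \hG(\Ql)$ be automorphic, with Zariski dense image. Then there is $n_0 \geq 1$ such that $\rho|_{\Gamma_{K_n}}$ is automorphic whenever $n_0$ divides $n$.
\end{proposition}
\begin{proof}
We construct a Hecke operator $A_n$ over each $K_n$ that detects $\rho$, and then observe that all the $A_n$ come from a single functor.

\emph{Step 1: the operators.} Since $\hG$ is perfect, $\rho(\overline{\Gamma}_K)$ is Zariski dense. So the lisse sheaf $\cE = \Ad \rho$ is geometrically irreducible. It is self-dual, and it is pure of weight $0$ by \cite[Th\'eor\`eme VII.6]{Laf02}. The Rankin--Selberg function $L(u, \cE \otimes \cE)$ is a polynomial divided by $(1-u)(1-qu)$, and the zeros of the numerator have absolute value $q^{-1/2}$ \cite{Del80}. It is therefore not a polynomial. Let $g$ be the genus of $X$, and fix a positive integer $d > (2g-2)(\dim \hg)^2$ for which the coefficient of $u^d$ in $L(u, \cE \otimes \cE)$ is not zero.

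Let $A_n$ be the spherical Hecke operator over $K_n$ whose value on a family of Satake parameters $(y_v)_v$ is the coefficient of $u^d$ in
\[ \prod_v \det\big(1 - u^{\deg v} \Ad y_v \otimes \Ad \rho(\Frob_v)\big)^{-1}. \]
Here $v$ runs over the places of $K_n$, and degrees are taken over $\bbF_{q^n}$. As $\rho$ is automorphic, $A_1$ is non-zero on $C_c(U_K, \Ql)$.

We claim that if $A_n$ is non-zero on $C_c(U_{K_n}, \Ql)$, then $\rho|_{\Gamma_{K_n}}$ is automorphic. For unramified $\rho' : \Gamma_{K_n} \to \hG(\Ql)$, the number $c_{\rho'}(A_n)$ is the coefficient of $u^d$ in $L(u, \Ad\rho' \otimes \cE)$. Unless $\Ad \rho'$ and $\cE$ are geometrically isomorphic, this $L$-function is a polynomial of degree $(2g-2)(\dim\hg)^2$, and $c_{\rho'}(A_n) = 0$. This applies in particular to Eisenstein $\rho'$, for which $\Ad\rho'$ is reducible. By Lemma \ref{lem_eis}(i), $A_n$ is non-zero on cusp forms. So there is an automorphic $\rho' = \sigma_\pi$ with $\Ad \rho' \cong \Ad\rho$ on $\overline{\Gamma}_K$.

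By density, an intertwining operator conjugates $\hG^\ad \subset \GL(\hg)$ into itself, and so induces an automorphism $\vartheta$ of $\hG$. The homomorphisms $(\vartheta \circ \rho)^\ad$ and $\rho'^{\,\ad}$ agree on the normal subgroup $\overline{\Gamma}_K$, whose image has trivial centralizer. They therefore agree on $\Gamma_{K_n}$. The claim follows from Lemma \ref{lem_twist}.

\emph{Step 2: the functor.} As $G$ is split, the set of isomorphism classes in $\Bun_G(\bbF_{q^n})$ is the double coset space of level $U_{K_n}$. For a mixed complex $\cF$ on $\Bun_G$, let $\tr_n \cF$ be its trace function on this set.

The geometric Satake equivalence (\cite{MV07}, \cite[\S 1]{Laf18}) attaches to $d$ copies of $\hg$ a Hecke functor $\mathsf{H}$, from complexes on $\Bun_G$ to complexes on $\Bun_G \times X^d$. To form $\mathsf{H}(\cF)$, one pulls $\cF$ back to a stack of chains of $d$ bounded modifications, tensors with the relative intersection complex, normalized to have weight $0$, and pushes forward along a proper representable map. Locally in the smooth topology the tensor product is an external product, so $\mathsf{H}$ preserves purity \cite{Del80}. By fusion, $\mathsf{H}(\cF)$ is equivariant for the symmetric group $\mathfrak{S}_d$; where $j$ points of $X$ collide, it is given by the Hecke functor of $\hg^{\otimes j}$ with its permutation action. Let $\mathrm{pr}$ be the projection to $\Bun_G$, and put
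\[ \mathsf{A}(\cF) = \big( \mathrm{pr}_\ast (\mathsf{H}(\cF) \otimes \cE^{\boxtimes d}) \big)^{\mathfrak{S}_d}. \]
This triangulated functor also preserves purity. Factor $\mathrm{pr}$ through $\Bun_G \times \Sym^d X$, and take invariants there. Over a divisor $\sum_v j_v \cdot v$, one obtains the composite of the Hecke functors at the places $v$ attached to the representations $\Sym^{j_v}(\hg \otimes \cE_v)$. Now expand the product defining $A_n$ as a sum over effective divisors. The Grothendieck--Lefschetz formula on $\Sym^d X$ gives
\begin{equation}\label{eqn_functor}
\tr_n \mathsf{A}(\cF) = A_n \tr_n \cF \qquad (n \geq 1).
\end{equation}

\emph{Step 3: non-vanishing.} Choose a point $y : \operatorname{Spec} \bbF_q \to \Bun_G$ whose characteristic function is not killed by $A_1$. The function $\tr_1 (y_! \Ql)$ is a non-zero multiple of that characteristic function. By (\ref{eqn_functor}), $\mathsf{A}(y_!\Ql)$ is non-zero on some open substack $\cU$ of finite type. The restriction $\mathsf{A}(\cF)|_{\cU}$ depends only on the restriction of $\cF$ to a larger open substack $\cU'$ of finite type. On $\cU'$, every bounded mixed complex is a successive extension of shifts of pure perverse sheaves (\cite[5.3.5]{BBD82}, \cite[\S 9]{LO09}). So there is a pure $\cF$ on $\cU'$ for which the pure complex $\mathsf{A}(\cF)|_{\cU}$ is non-zero.

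Pull this complex back to a smooth chart. On a dense open subset of its support, the support is smooth and the cohomology sheaves are lisse. There the cohomology sheaves are pointwise pure, of distinct weights \cite[6.2.5]{Del80}. At a closed point of this subset, the eigenvalues of Frobenius in different cohomological degrees have different absolute values, so they cannot cancel. For a suitable $n_1$, the traces at this point over the fields $\bbF_{q^{n_1 j}}$ thus form a linear recurrence sequence in $j$ which is not identically zero, and in which no quotient of two distinct characteristic roots is a root of unity. By the Skolem--Mahler--Lech theorem, only finitely many of its terms vanish. Choose a multiple $n_0$ of $n_1$ beyond all of them. If $n_0$ divides $n$, then (\ref{eqn_functor}) shows that $A_n$ does not kill $\tr_n \cF$, extended by zero from the finite set $\cU'(\bbF_{q^n})$. We conclude by Step 1.
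\end{proof}

\subsection{Cyclic extensions of prime degree}

\begin{proposition}\label{prop_cyclic}
Let $l$ be a large prime with $q \equiv 1 \bmod l$, and let $L/K$ be an unramified cyclic extension of degree $l$. Let $\rho : \Gamma_{K,\emptyset} \to \hG(\bbZ_l)$ be automorphic, and suppose that its reduction satisfies $\rbar(\Gamma_L) = \hG(\bbF_l)$. Then $\rho|_{\Gamma_L}$ is automorphic.
\end{proposition}
\begin{proof}
We take $\cO = \bbZ_l$, which contains $q^{1/2}$. Let $s$ generate $\Gal(L/K)$. Choose a place $v_0$ of $K$, split in $L$, with $\rbar(\Frob_{v_0})$ regular semisimple. Let $I \subset U_L$ be the subgroup of Iwahori level at the places above $v_0$. Let $I_L \subset I$ be obtained by replacing each of these Iwahori subgroups by its largest subgroup of pro-order prime to $l$, and put $I_K = I_L \cap G(\bbA_K)$. Let $\Sigma$ be the set of places of $L$ that are split over $K$ and do not lie above $v_0$. Let $c : \bbT_\Sigma \to \bbF_l$ be the character attached to $\rbar|_{\Gamma_L}$.

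The set $\Sigma$ has Dirichlet density one, so any lift $\rho'$ of $c$ satisfies $\rho' \equiv \rbar|_{\Gamma_L}$. By Lemmas \ref{lem_full_good} and \ref{lem_residual}, no lift is Eisenstein. Suppose that $\sigma_\pi$ lifts $c$ for some cuspidal $\pi$ with $\pi^I \neq 0$. Above $v_0$, the components of $\pi$ embed in unramified principal series \cite[\S 2]{Cas80}, so they are spherical by Lemma \ref{lem_spherical}. Then $\sigma_\pi$ is unramified and automorphic, and Theorem \ref{thm_lifting} finishes the proof.

If there is no such $\pi$, Lemma \ref{lem_eis}(iii) gives $\tau \in \bbT_\Sigma \otimes \bbF_l$ that has $c(\tau) \neq 0$ and kills $C_c(I, \bbF_l)$. We will derive a contradiction. The space $C_c(I, \bbF_l)$ consists of the invariants of the $l$-group $I/I_L$ in $C_c(I_L, \bbF_l)$. The augmentation ideal of $\bbF_l[I/I_L]$ is nilpotent, so after replacing $\tau$ by a power we may assume that it kills $C_c(I_L, \bbF_l)$.

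Regard elements of $\bbT_\Sigma \otimes \bbF_l$ as $I_L$-biinvariant functions on $G(\bbA_L)$. For such an element $\tau'$, put $\mathrm{N}\tau' = \prod_{i=0}^{l-1} s^i(\tau')$, and let $b(\tau')$ be the restriction of $\mathrm{N}\tau'$ to $G(\bbA_K)$. Restriction respects the convolution of $s$-invariant elements, by (\ref{eqn_fixed}), and it kills elements of the form $\sum_i s^i(\tau'')$. The failure of $\mathrm{N}$ to be additive is of this form, so $b$ is a ring homomorphism. If $\tau'$ belongs to the Hecke algebra at a single place $u$, lying above $v$, then $b(\tau')(g) = \tau'(g)^l = \tau'(g)$ for $g \in G(K_v) = G(L_u)$. Hence $c = c_{\rbar} \circ b$.

For $y \in G(\bbA_L)$, let $1_y$ be the characteristic function of $G(L) y I_L$. For all $x, y \in G(\bbA_L)$ we have
\[ \sum_{\gamma \in G(L)} (\mathrm{N}\tau)(x^{-1}\gamma y) = \#(G(L) \cap y I_L y^{-1}) \cdot ((\mathrm{N}\tau) 1_y)(x) = 0. \]
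When $x, y \in G(\bbA_K)$, the summand is invariant under $s$, and (\ref{eqn_fixed}) gives $\sum_{\gamma \in G(K)} b(\tau)(x^{-1}\gamma y) = 0$. The finite group $G(K) \cap y I_K y^{-1}$ has order prime to $l$, as one sees at the place $v_0$. The same formula over $K$ therefore shows that $b(\tau)$ kills $C_c(I_K, \bbF_l)$. But this space contains the reduction of a primitive $\bbZ_l$-valued eigenform for $\rho$, on which $b(\tau)$ acts by $c(\tau) \neq 0$. This is the desired contradiction.
\end{proof}

\section{Potential automorphy}\label{sec_potential}

We return to an arbitrary split semisimple group $G$. We first deduce Theorem \ref{thm_intro} from a more precise statement for simply connected $\hG$, and then prove that statement.

\begin{proof}[Proof of Theorem \ref{thm_intro}]
Let $H$ be the adjoint group of $G$, so that $\widehat{\eta} : \hH \to \hG$ is the simply connected cover. The image of $\sigma$ lies in $\hG(E)$ for a finite extension $E/\bbQ_l$, and $\widehat{\eta}$ restricts to an isomorphism between open subgroups of $\hH(E)$ and $\hG(E)$. So there is a finite unramified Galois extension $\widetilde{K}/K$ over which $\sigma$ lifts to a representation $\widetilde{\sigma} : \Gamma_{\widetilde{K},\emptyset} \to \hH(\Ql)$. This lift has Zariski dense image. By Theorem \ref{thm_sc} below, $\widetilde{\sigma}$ becomes automorphic over a constant field extension $K'$ of a field $F$, where $F/\widetilde{K}$ is cut out by the reduced adjoint representation of a companion of $\widetilde{\sigma}$ with image $\hH(\bbZ_{l_1})$. By Lemma \ref{lem_isogeny}, $\sigma|_{\Gamma_{K'}}$ is automorphic.

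The extension $K'/K$ is unramified, and it remains to check that it is Galois. The representation cutting out $F$ is semisimple. Its Frobenius polynomials are the reductions of those of $\Ad \sigma|_{\Gamma_{\widetilde{K}}}$, so they are unchanged by conjugation under $\Gamma_K$. By the Brauer--Nesbitt theorem, the representation is isomorphic to each of its $\Gamma_K$-conjugates. Its kernel is therefore normal in $\Gamma_K$, and $F$ and $K'$ are Galois over $K$.
\end{proof}

\begin{theorem}\label{thm_sc}
Suppose that $\hG$ is simply connected, and let $\sigma : \Gamma_{K,\emptyset} \to \hG(\Ql)$ have Zariski dense image. There are a large prime $l_1$ and a companion $\sigma_{l_1}$ of $\sigma$, with image $\hG(\bbZ_{l_1})$, that have the following property. If $F/K$ is the extension cut out by $\Ad \sbar_{l_1}$, then $\sigma|_{\Gamma_{F_n}}$ is automorphic for all sufficiently divisible $n$.
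\end{theorem}
\begin{proof}
By Proposition \ref{prop_companions}, we can choose a large prime $t$, congruent to $1$ modulo the Coxeter number of each simple factor of $\hG$, and a companion $\sigma_t$ with image $\hG(\bbZ_t)$. We then choose a prime $l_1 > \#\hG(\bbF_t)$ with $l_1 \equiv 1 \bmod t\#Z$, and a companion $\sigma_{l_1}$ with image $\hG(\bbZ_{l_1})$. The group $\hG(\bbF_{l_1})$ is generated by elements of order $l_1$, so it has no non-trivial quotient in common with $\hG(\bbF_t)$. Both groups are perfect. By Goursat's lemma, the map
\begin{equation}\label{eqn_surjective}
(\sbar_{l_1}, \sbar_t, \deg) : \Gamma_K \to \hG(\bbF_{l_1}) \times \hG(\bbF_t) \times \widehat{\bbZ}
\end{equation}
is surjective. In particular, $F$ has field of constants $\bbF_q$. Extending the constants of $K$ affects neither this surjectivity nor the conclusion, so we may assume that $q \equiv 1 \bmod t l_1$.

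It is enough to prove the conclusion for the projection $\sigma'$ of $\sigma$ to each simple factor $\hG'$ of $\hG$, with the same field $F$. Let $w$, $h$, $a$ and $D$ be the objects attached to $\hG'$ and $t$ in \S\ref{sec_group}. By the choice of $l_1$, we have $l_1 \nmid \#D$ and $D \subset \hG'(\bbF_{l_1})$. By Lemma \ref{lem_class_number}, there are a large prime $l_0 \nmid \#D$ and an integer $m \geq 1$ such that $q^m$ has order $h$ modulo $l_0$, and the class number of $F_{mh}$ is prime to $l_0$.

Let $\epsilon : D \cdot Z(\bbF_{l_1}) \to \bbZ/h$ be the homomorphism that kills $a$ and the centre and sends $\dot{w}$ to $1$. Define a finite unramified extension $L/K$ by
\[ \Gamma_L = \{ \gamma \in \Gamma_K \mid \sbar_{l_1}(\gamma) \in D \cdot Z(\bbF_{l_1}), \ \deg \gamma \equiv m \, \epsilon(\sbar_{l_1}(\gamma)) \bmod mh \}. \]
The surjectivity of (\ref{eqn_surjective}) has the following consequences.
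\begin{itemize}
\item The field of constants of $L$ is $\bbF_{q^m}$.
\item The projection of $\sbar_{l_1}|_{\Gamma_L}$ to $\hG'$ is a Coxeter parameter $\phi : \Gamma_{L,\emptyset} \to D$, and $\phi^\ad$ cuts out $F_{mh}$.
\item If $mh$ divides $n$, then $F_n$ is an unramified cyclic extension of $L \cdot \bbF_{q^n}$ of degree $t$, with group $\langle a \rangle$, and $\sbar_t(\Gamma_{F_n}) = \hG(\bbF_t)$.
\end{itemize}

Theorem \ref{thm_coxeter}, applied over $L$ with the prime $l_0$, shows that $\phi$ is automorphic. As an $l_1$-adic representation, $\phi$ has the same reduction as the $\hG'$-component of $\sigma_{l_1}|_{\Gamma_L}$. This reduction has good image, by Lemma \ref{lem_D_good}. By Theorem \ref{thm_lifting}, that component is automorphic, and hence so is its companion $\sigma'|_{\Gamma_L}$.

By Proposition \ref{prop_constants}, $\sigma'$ is automorphic over $L \cdot \bbF_{q^n}$ for all sufficiently divisible $n$. The same is then true of its companion, the $\hG'$-component of $\sigma_t$. Proposition \ref{prop_cyclic}, applied with the prime $t$, shows that this component is automorphic over $F_n$. Hence $\sigma'|_{\Gamma_{F_n}}$ is automorphic, as required.
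\end{proof}

\end{document}
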